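\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\qN}{q\mathcal{N}^{(1)}_M(B)}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tB}{\tilde B}
\newcommand{\tN}{\tilde N}
\newcommand{\tM}{\tilde M}
\newcommand{\tL}{\tilde L}
\newcommand{\tensor}{\mathbin{\bar\otimes}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{The Relative Asymptotic Homomorphism Property\\ for Inclusions of von Neumann Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fang, Gao and Smith characterized the relative weak asymptotic homomorphism property for triples $B\subseteq N\subseteq M$ of finite von Neumann algebras: it holds exactly when $N$ contains the one sided quasi-normalizers of $B$. We prove this for all $\sigma$-finite triples with conditional expectations. For separable triples, we show that the net of unitaries in the definition can be replaced by a sequence if and only if it can be replaced by the powers of a single unitary, and we characterize when this happens by quasi-normalizers in the continuous core. The replacement is always possible when $B$ is finite or a semifinite factor, whereas every separable type III factor has an inclusion for which it is impossible. As an application, every singular masa in a separable II$_1$ factor has the asymptotic homomorphism property of Sinclair and Smith, with respect to a Haar unitary that generates the masa.
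\end{abstract}

\section{Introduction}

Let $B\subseteq N\subseteq M$ be $\sigma$-finite von Neumann algebras, with faithful normal conditional expectations $\E_B$ and $\E_N$ on $M$ satisfying $\E_B\E_N=\E_B$. The triple has the \emph{relative weak asymptotic homomorphism property} (relative WAHP) if, for some net $\{u_\lambda\}$ of unitaries in $B$,
\begin{equation}\label{wahp}
\E_B(xu_\lambda y)-\E_B(\E_N(x)u_\lambda\E_N(y))\to0\ \text{ strongly},\qquad x,y\in M.
\end{equation}
It has the \emph{relative asymptotic homomorphism property} (relative AHP) if, for one unitary $u\in B$,
\begin{equation}\label{ahp}
\E_B(xu^ny)-\E_B(\E_N(x)u^n\E_N(y))\to0\ \text{ strongly as }|n|\to\infty,\qquad x,y\in M.
\end{equation}
The word ``relative'' is dropped when $N=B$.

The stronger property came first. Sinclair and Smith \cite{SS} introduced the AHP for masas in II$_1$ factors as a sufficient condition for strong singularity. The WAHP was then found to serve the same purpose \cite{RSS}, and it was shown in \cite{SSWW} to hold for every singular masa. Chifan \cite{Ch} defined the relative WAHP and proved it for $A\subseteq\mathcal N_M(A)''\subseteq M$, where $A$ is any masa in a separable II$_1$ factor.

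An element $x\in M$ is a \emph{one sided quasi-normalizer} of $B$ if $Bx\subseteq\sum_{i=1}^nx_iB$ for some $x_1,\dots,x_n\in M$, and these elements form the set $\qN$. For finite $M$ with trace preserving expectations, Fang, Gao and Smith \cite[Theorem 3.1]{FGS} proved that the relative WAHP is equivalent to $\qN\subseteq N$. Group triples were subsequently treated in \cite{Jo}. It was shown in \cite[Theorem 3.3]{BCCMSW} that the net may be taken from any group of unitaries generating $B$. Concerning powers of one unitary, Cameron, Fang and Mukherjee \cite{CFM} obtained convergence in Ces\`aro mean for each Haar unitary generator of a singular masa, so that such masas ``almost'' have the AHP. We know of no earlier proof that they have the AHP itself.

Our aim is to decide, without a trace, exactly when each of \eqref{wahp} and \eqref{ahp} holds. In Section 3 we prove that the characterization of \cite{FGS} is valid for every triple. We then show, for separable $M$, that the relative AHP holds as soon as \eqref{wahp} holds for a sequence. When $B$ is finite or properly infinite, this happens precisely when
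\[
x\in c(M),\quad Bx\subseteq\sum_{i=1}^nx_i\,c(B)\ \text{ for some }x_i\in c(M)\quad\Longrightarrow\quad x\in c(N),
\]
where $c(\cdot)$ denotes the continuous core. A slightly longer criterion covers arbitrary $B$. In the setting of \cite{FGS} with $M$ separable, it follows that $\qN\subseteq N$ already implies the relative AHP. In Section 4 we show that the unitary can be chosen to generate a masa of $B$ when $B$ is diffuse and either finite or properly infinite. Section 5 separates the two properties over every separable type III factor, and Section 6 shows that separability is needed.

The closest earlier result without a trace is Isono's extension of Popa's intertwining criterion \cite{Po06} to nets of unitaries in type III algebras \cite[Theorem C]{Is}. Our theorem on nets is a counterpart of that result and, like it, comes from a weak Dixmier property. The main new points concern sequences and single unitaries. Here we use Popa's local quantization argument \cite{Po81}, and the inductive construction in Lemma \ref{single} is in the spirit of his construction of coarse subalgebras of II$_1$ factors \cite{Po18}. Modular obstructions of a similar kind are known for Kadison's problem on masas \cite{AHHM,Ma25}. When $B$ has a type III$_1$ summand, one implication relies on the recent solution of Marrakchi's relative bicentralizer conjecture in the preprints \cite{OAI,Zh}, which followed the solution of Connes' problem in \cite{HM}.

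Our general reference for modular theory is \cite{Ta}.

\section{Preliminaries}

Throughout, $B\subseteq N\subseteq M$ is a triple as in the introduction, inclusions are unital, and ``separable'' means having separable predual. We put $M^\circ=\ker\E_N$. A faithful normal state $\psi$ on $B$ is extended to larger algebras through the given expectations. Its centralizer in $B$ is $B_\psi$, and the norm $\|x\|_\psi=\psi(x^*x)^{1/2}$ defines the strong topology on bounded sets. The letter $f$ is reserved for the largest finite central projection of $B$, and $\varphi$ for a faithful normal state on $B$ which is tracial on $Bf$.

The difference in \eqref{wahp} equals $\E_B((x-\E_N(x))u_\lambda(y-\E_N(y)))$, so only $x,y\in M^\circ$ need be considered. In particular, the relative WAHP says that
\begin{equation}\label{finiteform}
\inf_{u\in\U(B)}\sum_{x,y\in X}\|\E_B(xuy)\|_\varphi^2=0\quad\text{for every finite }X\subseteq M^\circ.
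\end{equation}

The core $c(M)=M\rtimes_{\sigma^\varphi}\mathbb R$ is generated by $M$ and unitaries $\lambda_t$ implementing $\sigma^\varphi$. It contains $c(B)\subseteq c(N)$, the expectations extend by $a\lambda_t\mapsto\E(a)\lambda_t$, and $c(N)\cap M=N$. Let $\Tr$ be its canonical trace. Haagerup's correspondence \cite[Chapter II]{Te} assigns to each $\omega\in B_*^+$ a positive $\Tr$-measurable operator $h_\omega$ affiliated with $c(B)$. This assignment is additive and $B$-bimodular, $h_\varphi$ is nonsingular, and
\begin{equation}\label{haag}
\Tr\big(1_{(t,\infty)}(h_\omega)\big)=\omega(1)/t,\qquad t>0.
\end{equation}

We use the familiar device of encoding the basic construction in an amalgamated free product. Let $L=M*_B(B\otimes\mathbb C^2)$, formed with the uniform state on $\mathbb C^2$, and let $F:L\to M$ be the canonical faithful normal expectation \cite{Ue}. The symmetry $s=1\otimes(1,-1)$ is fixed by $\sigma^\varphi$, and freeness gives
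\begin{equation}\label{sxs}
s\in B'\cap L,\qquad F(s)=0,\qquad F(sxs)=\E_B(x),\quad x\in M.
\end{equation}
Consequently
\begin{equation}\label{encode}
\|\E_B(xay)\|_\psi^2=\psi\big(y^*a^*(x^*sx)a\,ys\big),\qquad x,y\in M,\ a\in B.
\end{equation}
Since $s$ commutes with each $\lambda_t$, the relations \eqref{sxs} also hold for $c(B)\subseteq c(M)\subseteq c(L)$. To treat both situations at once, we let $\tB\subseteq\tN\subseteq\tM\subseteq\tL$ stand for either $B\subseteq N\subseteq M\subseteq L$ or the corresponding cores. We put $\tM^\circ=\ker\E_{\tN}$ and fix a faithful normal state $\chi$ on $\tB$.

Suppose that $x_i\in\tM$ and that $\sum_ix_ix_i^*$ is bounded. We write $\sum_{i=1}^\infty x_i\tB$ for the set of strongly convergent sums $\sum_ix_ic_i$ with $c_i\in\tB$ and $\sum_ic_i^*c_i$ bounded. Boundedness of $\sum_i x_ix_i^*$ is always part of this notation. If $\tB$ is properly infinite and $t_i\in\tB$ are isometries with orthogonal ranges, then
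\begin{equation}\label{onegen}
\sum_{i=1}^\infty x_i\tB=\Big(\sum_ix_it_i^*\Big)\tB.
\end{equation}

Call a bounded family $\{w_\lambda\}\subseteq\tM$ \emph{tight in $\tM$} if $\sup_\lambda\|a_kw_\lambda\zeta\|\to0$ for every $\zeta\in L^2(\tM)$ and every bounded sequence $a_k\to0$ strongly in $\tM$. The vectors $\zeta$ with this property always form a closed $\tM'$-invariant subspace. Hence bounded subsets of $B_\psi$ are tight in $M$, because $\|aw\|_\psi\le\|w\|\,\|a\|_\psi$ for $w\in B_\psi$.

\begin{Lemma}\label{approx}
Let $\{w_n\}$ be tight in $\tM$, and let $x_k\to x$ and $y_k\to y$ be bounded strongly convergent sequences in $\tM$. If $\lim_n\|\E_{\tB}(x_kw_ny_k)\|_\chi=0$ for each $k$, then $\lim_n\|\E_{\tB}(xw_ny)\|_\chi=0$.
\end{Lemma}
\begin{proof}
The two norms differ by at most $\|(x-x_k)w_ny\|_\chi+\|x_k\|\,\|w_n\|\,\|y-y_k\|_\chi$, which tends to $0$ uniformly in $n$.
\end{proof}

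\begin{Lemma}\label{shift}
Let $g\le1-f$ be a central projection of $B$. There is a unitary $u$ of $Bg$ such that $\E_B(xu^ny)\to0$ strongly as $|n|\to\infty$, for all $x\in M$ and $y\in Mf$.
\end{Lemma}
\begin{proof}
As $Bg$ is properly infinite or zero, there are projections $e_k$, $k\in\mathbb Z$, with sum $g$, and a unitary $u$ of $Bg$ with $ue_ku^*=e_{k+1}$. Let $e=\sum_{|k|\le m}e_k$. Replacing $y$ by $ey$ causes an error of at most $\|x\|\,\|(g-e)y\|_\varphi$, which is small for large $m$. Since $\E_B(xu^ney)\in Bf$, where $\varphi$ is tracial,
\[
\|\E_B(xu^ney)\|_\varphi=\|\E_B(y^*eu^{-n}x^*)\|_\varphi\le\|y\|\,\|u^neu^{-n}x^*\|_\varphi\to0.\qedhere
\]
\end{proof}

We will need two deep results. In both, $B\subseteq L$ may be any inclusion with a faithful normal conditional expectation.

\begin{Theorem}[Marrakchi \cite{Ma21}]\label{dixmier}
For each $w\in L$, the $\sigma$-weakly closed convex hull of $\{uwu^*:u\in\U(B)\}$ meets $B'\cap L$.
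\end{Theorem}

\begin{Theorem}\label{bicent}
If $L$ is separable, then there is a masa $A$ of $B$, with a faithful normal expectation, such that $A'\cap c(L)=c(A)\vee(B'\cap c(L))$. In particular, $A'\cap L\subseteq c(B)\vee(B'\cap c(L))$.
\end{Theorem}

By \cite[Theorem D]{Ma25}, this statement is equivalent to the relative bicentralizer conjecture for $B\subseteq L$. The conjecture is proved in \cite[Theorem E]{Ma25} when $B$ has no type III$_1$ summand. The general case is proved independently in \cite{OAI} and \cite[Theorem A]{Zh}.

\section{Main results}

We state the three main theorems first, and give their proofs after Lemmas \ref{nec}--\ref{single}.

\begin{Theorem}\label{nets}
A triple $B\subseteq N\subseteq M$ of $\sigma$-finite von Neumann algebras with expectations has the relative WAHP if and only if $\qN\subseteq N$.
\end{Theorem}

\begin{Theorem}\label{main}
Let $M$ be separable, and let $B$ be finite or properly infinite (for instance, any factor). The following are equivalent:
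\begin{itemize}
\item[\rm(i)] Some sequence of unitaries in $B$ satisfies \eqref{wahp};
\item[\rm(ii)] The triple has the relative AHP;
\item[\rm(iii)] If $x,x_1,\dots,x_n\in c(M)$ and $Bx\subseteq\sum_{i=1}^nx_i\,c(B)$, then $x\in c(N)$.
\end{itemize}
If, in addition, $B$ is semifinite, then these are also equivalent to
\begin{itemize}
\item[\rm(iv)] $\qN\subseteq N$.
\end{itemize}
When {\rm(i)--(iii)} hold, there is a faithful normal state $\psi$ on $B$ such that, for any countable $X\subseteq M^\circ$, the unitary $u$ in {\rm(ii)} can be chosen in $B_\psi$ with
\begin{equation}\label{summable}
\sum_{n\in\mathbb Z}\|\E_B(xu^ny)\|_\psi^2<\infty,\qquad x,y\in X.
\end{equation}
\end{Theorem}

For general $B$, let $r$ be the smallest projection in $B$ such that $r\ge f$ and $ry=y$ for all $y\in M^\circ(1-f)$. It is invariant under conjugation by $\U(B)$, and so is central.

\begin{Theorem}\label{general}
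Let $M$ be separable and let $B$ be arbitrary. The following are equivalent:
\begin{itemize}
\item[\rm(i)] Some sequence of unitaries in $B$ satisfies \eqref{wahp};
\item[\rm(ii)] The triple has the relative AHP;
\item[\rm(iii)] If $x,x_i\in c(M)$ and $Bx\subseteq\sum_{i=1}^\infty x_i\,c(B)$, then $rx\in c(N)$.
\end{itemize}
\end{Theorem}

The first lemma gives the necessity of all of these algebraic conditions.

\begin{Lemma}\label{nec}
Let $x\in\tM^\circ$, and let $\{u_\lambda\}$ be a net in $\U(B)$ such that $\E_{\tB}(yu_\lambda x)\to0$ strongly for all $y\in\tM^\circ$. Then $x=0$ in each of the following cases:
\begin{itemize}
\item[\rm(a)] $Bx\subseteq\sum_{i=1}^nx_i\tB$ for some $x_i\in\tM$;
\item[\rm(b)] $Bx\subseteq\sum_{i=1}^\infty x_i\tB$ for some $x_i\in\tM$, and $\{u_\lambda g\}$ is tight in $\tM$ for a projection $g\in B$ with $gx=x$.
\end{itemize}
\end{Lemma}
\begin{proof}
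Applying $\mathrm{id}-\E_{\tN}$, we may assume that $x_i\in\tM^\circ$. Let $\mathcal C$ be the Banach space of bounded columns $(c_i)$ over $\tB$, and let $T(c_i)=\sum_ix_ic_i$. The map $b\mapsto T^{-1}(bx)$ from $B$ to $\mathcal C/\ker T$ has closed graph, so it is bounded. Thus there is a constant $K$ such that $u_\lambda x=\sum_ix_ic_{i,\lambda}$ with $\sum_ic_{i,\lambda}^*c_{i,\lambda}\le K$. Then $\E_{\tB}(x^*x)=\sum_ic_{i,\lambda}^*\E_{\tB}(x_i^*u_\lambda x)$, and so
\[
\|\E_{\tB}(x^*x)\|_\chi^2\le K\sum_{i\le m}\|\E_{\tB}(x_i^*u_\lambda x)\|_\chi^2+K\|a_mu_\lambda x\|_\chi^2,\qquad a_m=\Big(\sum_{i>m}x_ix_i^*\Big)^{1/2}.
\]
For fixed $m$, the first term tends to $0$ along the net. The second vanishes for $m=n$ in case (a). In case (b) it tends to $0$ as $m\to\infty$, uniformly in $\lambda$. Hence $x=0$.
\end{proof}

The next lemma produces quasi-normalizers from the relative commutant $B'\cap\tL$.

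\begin{Lemma}\label{key}
If $z\in B'\cap\tL$, $y\in\tM$ and $x=F(zys)$, then $Bx\subseteq\sum_{i=1}^\infty x_i\tB$ for some $x_i\in\tM$.
\end{Lemma}
\begin{proof}
Since $bx=F(zbys)$ for $b\in B$, it is enough to find one sequence $\{x_i\}$ such that $F(zys)\in\sum_{i=1}^\infty x_i\tB$ for all $y\in\tM$. Let $\xi$ be the cyclic vector of $\chi$, and define $V_y:L^2(\tM)\to L^2(\tL)$ by $V_y(a\xi)=ysa\xi$. By \eqref{sxs},
\[
V_y^*(w\xi)=F(sy^*w)\xi,\qquad V_y^*V_{y'}=\E_{\tB}(y^*y'),\qquad V_{yb}=V_yb\quad(b\in\tB).
\]
Let $\eta$ be the projection of $z^*\xi$ onto the closed span of the ranges of all the $V_y$. Then $\eta$ lies in the closed span of the ranges of $V_{w_k}$ for some sequence $\{w_k\}\subseteq\tM$, in which we let each term occur infinitely often. Define recursively
\[
w_k'=w_k-\sum_{i<k}y_i\E_{\tB}(y_i^*w_k),\qquad a_k=\E_{\tB}(w_k'^{\,*}w_k'),\qquad p_k=1_{[1/k,\infty)}(a_k),\qquad y_k=w_k'p_ka_k^{-1/2}.
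\]
By induction, $\E_{\tB}(y_i^*y_j)=\delta_{ij}p_i$. Thus the $V_{y_i}$ are partial isometries with orthogonal ranges, and we let $\Pi=\sum_iV_{y_i}V_{y_i}^*$. Now $w_k-w_k'(1-p_k)\in\sum_{i\le k}y_i\tB$, which gives
\[
\|(1-\Pi)V_{w_k}\|^2\le\|a_k(1-p_k)\|\le1/k.
\]
The repetitions force $\Pi V_{w_k}=V_{w_k}$ for every $k$, and therefore $\Pi z^*\xi=\eta$.

Put $x_i=F(zy_is)$. For $a\in\tM$ we have $x_i^*a\xi=V_{y_i}^*z^*a\xi$, so $\sum_ix_ix_i^*\le\|z\|^2$. Given $y\in\tM$, put $c_i=V_{y_i}^*V_y\in\tB$, so that $\sum_ic_i^*c_i\le\|y\|^2$. Then
\[
F(zys)^*\xi=V_y^*\eta=V_y^*\Pi z^*\xi=\sum_ic_i^*x_i^*\xi.
\]
Since $\xi$ is separating, $F(zys)=\sum_ix_ic_i$.
\end{proof}

On the finite summand we adapt the usual convexity argument \cite{Po06,FGS}. Let $\xi\in L^2(M)$ be the cyclic vector of $\varphi$, $J$ the modular conjugation, and $e_B,e_N$ the Jones projections. The corner $e_B\langle M,e_B\rangle e_B$ equals $Be_B$ and has full central support. Hence the summand $\langle M,e_B\rangle JfJ$ has a faithful normal semifinite trace $\Tr_f$ with $\Tr_f(be_B)=\varphi(b)$ for $b\in Bf$. For $T$ in this summand and $y\in M$,
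\begin{equation}\label{trf}
|\langle Ty\xi,y\xi\rangle|=|\Tr_f(Tyfe_By^*)|\le\|T\|_{2,\Tr_f}\|yfe_By^*\|_{2,\Tr_f}.
\end{equation}

\begin{Lemma}\label{finitepart}
Suppose that $\qN\subseteq N$. Let $X\subseteq M^\circ$ be finite and let $d=\sum_{x\in X}x^*fe_Bx$. Then $0$ is in the $\|\cdot\|_{2,\Tr_f}$-closed convex hull of $\{udu^*:u\in\U(B)\}$.
\end{Lemma}
\begin{proof}
The element $d_0$ of least norm in this set is bounded and positive, commutes with $B$, and satisfies $e_Nd_0=0$. For $v\in\langle M,e_B\rangle$,
\[
udu^*ve_B=\sum_{x\in X}ux^*f(e_Bxu^*ve_B)\in\Big\{me_B:m\in M,\ \|m\|\le\|v\|\sum_{x\in X}\|x\|^2\Big\}.
\]
The set on the right is convex and $\sigma$-weakly compact, so $d_0ve_B\in Me_B$.

If $d_0\ne0$, take a nonzero spectral projection $p=1_{[\delta,\infty)}(d_0)$ with $\delta>0$. It has finite trace. After cutting by a central projection, we may assume that $p=\sum_{i=1}^nv_iv_i^*$ for nonzero partial isometries $v_i=v_ie_B$ in $\langle M,e_B\rangle$; see \cite[Lemma 3.4]{FGS}. Since $p\in d_0\langle M,e_B\rangle$, we have $v_i=pv_ie_B=x_ie_B$ for some $x_i\in M$. Moreover $\E_N(x_i)=0$, as $e_Np=0$. For $b\in B$,
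\[
bx_1e_B=pbx_1e_B=\sum_{i=1}^nx_i\E_B(x_i^*bx_1)e_B.
\]
Thus $x_1$ is a nonzero element of $\qN\cap M^\circ$, a contradiction.
\end{proof}

The difference between nets and sequences is explained by the following lemma.

\begin{Lemma}\label{tight}
If a sequence $\{u_n\}$ in $\U(B)$ satisfies \eqref{wahp}, then $\{u_nr\}$ is tight in $c(M)$, and $\E_{c(B)}(xu_nry)\to0$ strongly for all $x,y\in c(M)^\circ$.
\end{Lemma}
\begin{proof}
Fix $y\in M^\circ(1-f)$ and define $\omega_n(b)=\varphi(y^*u_n^*bu_ny)$ for $b\in B$. We claim that $\sup_n\omega_n(e_k)\to0$ for every sequence of orthogonal projections $e_k\in B$. If not, then after passing to a subsequence of $\{e_k\}$ we have $\omega_{n_k}(e_k)\ge\delta>0$, where necessarily $n_k\to\infty$. Choose $t_k\in B(1-f)$ with $t_k^*t_l=\delta_{kl}(1-f)$, and let
\[
x=\sum_kt_ky^*u_{n_k}^*e_k.
\]
The terms have orthogonal ranges and orthogonal supports, so the series converges strongly to an element of $M^\circ$. But
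\[
\|\E_B(xu_{n_k}y)\|_\varphi\ge|\varphi(t_k^*xu_{n_k}y)|=\omega_{n_k}(e_k)\ge\delta,
\]
contradicting \eqref{wahp}. By Akemann's weak compactness criteria (\cite{Ak}; see also \cite[\S III.5]{Ta}), the claim implies that $\sup_n\omega_n(a_k^*a_k)\to0$ for every bounded sequence $a_k\to0$ strongly in $B$.

The vectors $\zeta\in L^2(M)$ for which $\sup_n\|a_ku_n\zeta\|\to0$ for all such sequences form a closed $B'$-invariant subspace. It contains $M^\circ(1-f)\xi$, and it contains $f\xi$ since $\varphi$ is tracial on $Bf$. The projection onto it lies in $B$ and therefore dominates $r$. Thus the functionals $\psi_n(b)=\varphi(ru_n^*bu_n)$ satisfy $\sup_n\psi_n(e)\to0$ as $\varphi(e)\to0$, for projections $e\in B$.

We now pass to the core. For $C>0$, the support $e$ of $\rho_n=(\psi_n-C\varphi)_+$ satisfies $\varphi(e)\le1/C$ and $\|\rho_n\|\le\psi_n(e)$. Given $\varepsilon>0$, we can thus choose $C$ so that $\|\rho_n\|\le\varepsilon^2$ for all $n$. Put
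\[
p_t=1_{(t,\infty)}(h_\varphi),\qquad \delta=\varepsilon/C,\qquad g_n=(1-p_\delta)\wedge1_{[0,\varepsilon]}(h_{\rho_n}).
\]
By \eqref{haag}, $\Tr(1-p_\delta-g_n)\le\varepsilon$. For fixed $t>0$, the projection $q_n=u_nrp_tu_n^*$ has trace at most $1/t$, and
\[
tq_n\le h_{\psi_n}\le Ch_\varphi+h_{\rho_n}.
\]
Compressing by $g_n$ gives $\|q_ng_nq_n\|=\|g_nq_ng_n\|\le2\varepsilon/t$, whence $\Tr(q_n(1-p_\delta))\le\varepsilon+2\varepsilon/t^2$. For contractions $a_k\to0$ strongly in $c(M)$, it follows that
\[
\sup_n\|a_ku_nrp_t\|_{2,\Tr}\le\|a_kp_\delta\|_{2,\Tr}+(\varepsilon+2\varepsilon/t^2)^{1/2}.
\]
Let $k\to\infty$ and then $\varepsilon\to0$. The right multiples of the vectors $p_t$ are total in $L^2(c(M),\Tr)$, so $\{u_nr\}$ is tight in $c(M)$.

The last assertion is immediate for $x\in\lambda_tM^\circ$ and $y\in M^\circ\lambda_{t'}$. By the Kaplansky density theorem and the normality of $\E_{c(N)}$, every element of $c(M)^\circ$ is a bounded strong limit of a sequence of sums of such elements. Lemma \ref{approx} completes the proof.
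\end{proof}

It remains to construct the single unitary. Let $g$ be a central projection of $B$, and let $P\subseteq B$ be a von Neumann subalgebra containing $g$. We say that $P$ is \emph{$g$-admissible} if it lies in the centralizer of a faithful normal state on $B$ and
\begin{equation}\label{adm}
F(zgys)\in N,\qquad z\in P'\cap L,\ y\in M.
\end{equation}
In the next two lemmas, $P$ is $g$-admissible and $\psi$ is any faithful normal state with $P\subseteq B_\psi$.

\begin{Lemma}\label{symm}
Let $D\subseteq Pg$ be a finite dimensional abelian $*$-subalgebra with unit $g$, let $X\subseteq M^\circ$ be finite, and let $\varepsilon>0$. There is a self-adjoint unitary $v$ of $Pg$, commuting with $D$, such that
\[
\|\E_B(xavy)\|_\psi\le\varepsilon\|a\|,\qquad a\in D,\ x,y\in X.
\]
If $P$ is diffuse, we may also arrange that $\psi(av)=0$ for all $a\in D$.
\end{Lemma}
\begin{proof}
The space $W=\mathrm{span}\,gMsM^\circ$ is a $P$-bimodule, and by \eqref{adm} it is orthogonal to $P'\cap L$ in $L^2(L,\psi)$. Let $q\le g$ be a projection in $P$, and let $0\ne w\in qWq$. Consider the element of least $\|\cdot\|_\psi$-norm in the $\sigma$-weakly closed convex hull of the $\U(qPq)$-orbit of $w$. It lies in $(qPq)'\cap qLq=(P'\cap L)q$, which is orthogonal to $qWq$, and so it is $0$. Hence $\mathrm{Re}\langle uwu^*,w\rangle<\frac12\|w\|_\psi^2$ for some $u\in\U(qPq)$, which we may take to have finite spectrum. Let $q_j$ be its spectral projections and let $w_0=\sum_jq_jwq_j$. Then $w_0$ is fixed by $\mathrm{Ad}\,u$ and orthogonal to $w-w_0$, so $\mathrm{Re}\langle uwu^*,w\rangle\ge2\|w_0\|_\psi^2-\|w\|_\psi^2$. Thus $\|w_0\|_\psi^2\le\frac34\|w\|_\psi^2$.

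Now let $p$ be a minimal projection of $D$ and let $w=\sum_{x\in X}px^*sxp\in W$. Repeating the above step in each corner, we obtain finite partitions $\{q_j\}$ of $p$ in $P$ for which $w_0=\sum_jq_jwq_j$ has arbitrarily small $\|\cdot\|_\psi$-norm. Refining the partition does not increase this norm, and $\|w_0\|\le\|w\|$. By \eqref{encode},
\begin{equation}\label{quant}
\sum_{x,y\in X}\sum_j\|\E_B(xq_jy)\|_\psi^2=\sum_{y\in X}\psi(y^*w_0ys),
\end{equation}
and this tends to $0$ with $\|w_0\|_\psi$.

The left side of \eqref{quant} is the average of $\sum_{x,y}\|\E_B(xv_py)\|_\psi^2$ over all choices of signs in $v_p=\sum_j\pm q_j$. So we can achieve $\|\E_B(xv_py)\|_\psi\le\varepsilon/\dim D$ for all $x,y\in X$, and then $v=\sum_pv_p$ is as required. If $P$ is diffuse, split each $q_j$ as $q_j'+q_j''$ with $\psi(q_j')=\psi(q_j'')$, and use $v_p=\sum_j\pm(q_j'-q_j'')$. The average is now at most twice the left side of \eqref{quant} for the refined partition, and $\psi(v_p)=0$.
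\end{proof}

Let $K=\{-1,1\}^{\mathbb N}$ with its Haar measure, and let $\gamma(\omega)=\exp(i\pi\sum_k2^{-k}\omega_k)$. This continuous function identifies $K$ with the circle as a measure space. Thus $\{\gamma^n\}_{n\in\mathbb Z}$ is an orthonormal basis of $L^2(K)$. So are the Walsh functions $\omega_S=\prod_{k\in S}\omega_k$, for finite $S\subseteq\mathbb N$.

\begin{Lemma}\label{single}
If $M$ is separable and $X\subseteq M^\circ$ is countable, then there is a unitary $u$ of $Pg$ satisfying \eqref{summable}, such that $\E_B(xu^ny)\to0$ strongly as $|n|\to\infty$ for all $x,y\in M^\circ$.
\end{Lemma}
\begin{proof}
Enlarge $X=\{x_1,x_2,\dots\}$ so that it contains a strongly dense subset of the unit ball of $M^\circ$. Choose $v_k$ recursively by Lemma \ref{symm}, applied to the algebra generated by $g,v_1,\dots,v_{k-1}$, the set $\{x_1,\dots,x_k\}$, and $\varepsilon=2^{-k}$. Let $\pi:C(K)\to Pg$ be the $*$-homomorphism sending $1$ to $g$ and $\omega_k$ to $v_k$, and let $u=\pi(\gamma)$.

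Fix $i,j$, and define $\Theta:C(K)\to L^2(B,\psi)$ by $\Theta(\phi)=\E_B(x_i\pi(\phi)x_j)$. For $k\ge\max(i,j)$,
\[
\sum_{\max S=k}\|\Theta(\omega_S)\|^2\le2^{k-1}4^{-k}.
\]
So $\Theta$ agrees on the Walsh polynomials with a Hilbert--Schmidt operator on $L^2(K)$. By uniform approximation, it agrees with that operator on all of $C(K)$. Computing the Hilbert--Schmidt norm in the basis $\{\gamma^n\}$ gives \eqref{summable}. The powers of $u$ lie in $B_\psi$ and so are tight in $M$, and the last assertion follows from Lemma \ref{approx}.
\end{proof}

We can now prove the three theorems.

\begin{proof}[Proof of Theorem \ref{nets}]
If $x\in\qN$, then also $x-\E_N(x)\in\qN$. So the relative WAHP implies $\qN\subseteq N$, by Lemma \ref{nec}(a).

Conversely, suppose that $\qN\subseteq N$, and put $W=\mathrm{span}\,M(1-f)sM^\circ$. For $z\in B'\cap L$ and $y\in M$, apply Lemma \ref{key} and then \eqref{onegen} in the properly infinite algebra $B(1-f)$. This shows that $F(zy(1-f)s)=F(zys)(1-f)$ lies in $\qN\subseteq N$. Hence $\varphi(zw)=0$ for all $w\in W$. It follows that $0$ is the only self-adjoint element of $B'\cap L$ in the $\sigma$-weak closure of $W$. By Theorem \ref{dixmier}, $0$ lies in the $\sigma$-weakly closed convex hull of the $\U(B)$-orbit of each self-adjoint element of $W$.

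Let $X\subseteq M^\circ$ be finite, let $d$ be as in Lemma \ref{finitepart}, and let $w=\sum_{x\in X}x^*(1-f)sx$. By \eqref{sxs}, for $u\in\U(B)$,
\begin{equation}\label{split}
\sum_{x,y\in X}\|\E_B(xu^*y)\|_\varphi^2=\sum_{y\in X}\langle udu^*y\xi,y\xi\rangle+\sum_{y\in X}\varphi(y^*uwu^*ys).
\end{equation}
Given $\varepsilon>0$, Lemma \ref{finitepart} provides a convex combination $\Phi$ of maps $\mathrm{Ad}\,u$, $u\in\U(B)$, with $\|\Phi(d)\|_{2,\Tr_f}<\varepsilon$. As $\Phi(w)\in W$ is self-adjoint, there is another such combination $\Psi$ with $|\sum_y\varphi(y^*\Psi\Phi(w)ys)|<\varepsilon$. We still have $\|\Psi\Phi(d)\|_{2,\Tr_f}<\varepsilon$. By \eqref{trf}, the corresponding average of \eqref{split} is at most a constant multiple of $\varepsilon$, with the constant depending only on $X$. This proves \eqref{finiteform}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
The implication (ii)$\Rightarrow$(i) is trivial.

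(i)$\Rightarrow$(iii). If $x$ is as in (iii), then $x'=r(x-\E_{c(N)}(x))$ satisfies
\[
Bx'\subseteq\sum_{i=1}^\infty(x_i-\E_{c(N)}(x_i))\,c(B).
\]
Lemmas \ref{tight} and \ref{nec}(b) give $x'=0$.

(iii)$\Rightarrow$(ii). Let
\[
\mathcal Z=\{z\in c(L):F(zrys)\in c(N)\text{ for all }y\in c(M)\}.
\]
This is a $\sigma$-weakly closed left $c(B)$-module. For $z\in B'\cap c(L)$ we have $F(zrys)=rF(zys)$, so $B'\cap c(L)\subseteq\mathcal Z$ by Lemma \ref{key} and (iii). Each $\lambda_t$ normalizes $B$, and hence also $B'\cap c(L)$. The products $b\lambda_tz$, with $b\in B$ and $z\in B'\cap c(L)$, therefore span a $*$-algebra, and so $c(B)\vee(B'\cap c(L))\subseteq\mathcal Z$.

Let $A$ be the masa of Theorem \ref{bicent}. It contains $r$, and it lies in the centralizer of a faithful normal state because it is abelian and has an expectation. Since $A'\cap L\subseteq\mathcal Z$ and $c(N)\cap M=N$, it is $r$-admissible. Let $u_0\in Ar$ be given by Lemma \ref{single}, and let $u_1\in B(1-r)$ be given by Lemma \ref{shift}. The definition of $r$ shows that $(1-r)M^\circ\subseteq Mf$. Thus $u=u_0+u_1$ satisfies \eqref{ahp}.
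\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $B$ is finite then $r=1$, and if $B$ is properly infinite then $(1-r)M^\circ=0$. In both cases $(1-r)c(M)\subseteq c(N)$, so $r$ may be replaced by $1$ in Theorem \ref{general}(iii). Thus (ii)$\Rightarrow$(i)$\Rightarrow$(iii). Also (iii)$\Rightarrow$(iv), since $c(N)\cap M=N$. By Lemma \ref{single}, the remaining assertions follow once we find a $1$-admissible subalgebra in each of three cases.

Suppose that $B$ is properly infinite and (iii) holds. By \eqref{onegen}, countable sums are allowed in (iii). The preceding proof, with $1$ in place of $r$, gives a $1$-admissible masa.

Suppose that $B$ is finite and (iv) holds. Theorem \ref{nets} gives a net satisfying \eqref{wahp}, which is tight in $M$ because $B=B_\varphi$. For $z\in B'\cap L$ and $y\in M$, put $x=F(zys)$. Lemma \ref{key} allows us to apply Lemma \ref{nec}(b) to $x-\E_N(x)$, so $x\in N$. Thus $B$ itself is $1$-admissible.

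Finally, suppose that $B$ is semifinite and properly infinite, and that (iv) holds. By Lemma \ref{key} and \eqref{onegen}, $F(zys)\in N$ for $z\in B'\cap L$ and $y\in M$. Choose nonzero finite projections $e_k\in B$, $k\ge1$, with sum $1$, and faithful normal tracial states $\tau_k$ on $e_kBe_k$. Then $P=\bigoplus_ke_kBe_k$ lies in the centralizer of $\sum_k2^{-k}\tau_k(e_k\cdot e_k)$, and $P'\cap L=\bigoplus_ke_k(B'\cap L)$. Hence $P$ is $1$-admissible.
\end{proof}

\section{Haar unitary generators}

The unitary of Lemma \ref{single} may generate a small subalgebra. If we do not insist on \eqref{summable}, it can be made to generate a masa. The idea is to store a generating set in the products of long blocks of the symmetries $v_k$, since such products have little effect on Fourier coefficients. Recall that $u$ is a \emph{Haar unitary} for $\psi$ if $\psi(u^n)=0$ for all $n\ne0$.

\begin{Theorem}\label{haar}
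Let $M$ be separable, let $B$ be diffuse and either finite or properly infinite, and suppose that the triple has the relative AHP. Then there are a faithful normal state $\psi$ on $B$ and a Haar unitary $u\in B_\psi$ which satisfies \eqref{ahp} and generates a masa of $B$. If $B$ is finite, then $\psi$ may be any faithful normal tracial state.
\end{Theorem}
\begin{proof}
As noted above, Theorem \ref{general}(iii) holds with $1$ in place of $r$, so the proof of that theorem gives a $1$-admissible masa $A$ of $B$. (If $B$ is abelian, take $A=B$, which is $1$-admissible by the proof of Theorem \ref{main}.) The algebra $A$ is diffuse. Fix any faithful normal state $\psi$ with $A\subseteq B_\psi$. Let $\{x_i\}$ be strongly dense in the unit ball of $M^\circ$, and let $\{e_l\}$ be a dense sequence of projections of $A$ in which each term occurs infinitely often. Partition $\mathbb N$ into consecutive intervals $S_j$ of length $2j$, and call an index \emph{free} if it is not the last in its interval.

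We construct symmetries $v_k\in A$ in stages, writing $v_T=\prod_{k\in T}v_k$. At the start of stage $l$, suppose that the $v_k$ for $k\in S_1\cup\dots\cup S_{j_0}$ have been chosen, generating $D_0$. Cut each minimal projection of $D_0$ into $2^m$ pieces of equal measure, all but at most one of which lie under $e_l$ or under $1-e_l$. For large $m$, this gives independent mean zero symmetries $a_{j_0+1},\dots,a_{j_0+m}$, independent of $D_0$, such that $e_l$ is within $\|\cdot\|_\psi$-distance $1/l$ of the algebra that they generate with $D_0$.

For $j_0<j\le j_0+m$, now run through $S_j$ in increasing order. For free $k$, choose $v_k$ by the diffuse case of Lemma \ref{symm}, with $X=\{x_1,\dots,x_j\}$, $\varepsilon=8^{-j}$, and $D$ generated by all the $v$'s and $a$'s chosen so far. Define the last symmetry of the block by $v_{S_j}=a_j$.

Every nonempty product of distinct $v_k$'s is a nonempty product of distinct free $v_k$'s and $a_j$'s. It has mean zero, because its most recently chosen factor has mean zero and is independent of the earlier ones. The $v_k$ generate $A$, so $\omega_k\mapsto v_k$ extends to a state preserving isomorphism $L^\infty(K)\cong A$. The image $u=\exp(i\pi\sum_k2^{-k}v_k)$ of $\gamma$ is therefore a Haar unitary generating $A$.

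Fix $x,y\in\{x_1,\dots,x_J\}$ and put $\Theta(a)=\E_B(xay)$, so that $\|\Theta(a)\|_\psi\le\|a\|$. Let $u_j=\exp(i\pi\sum_{k\le\max S_j}2^{-k}v_k)$ and $\theta_k=\pi n2^{-k}$. Then $u_j\to u$ in norm, and
\[
u_j^n=u_{j-1}^n\prod_{k\in S_j}(\cos\theta_k+iv_k\sin\theta_k)=\sum_{T\subseteq S_j}c_T\,u_{j-1}^nv_T,\qquad|c_T|\le1.
\]
Let $j>J$ and $\emptyset\ne T\ne S_j$. Since $v_T=a_jv_{S_j\setminus T}$, we can write $u_{j-1}^nv_T=av_k$, where $k\in S_j$ is free and $a$ is a unitary in the algebra $D$ used to choose $v_k$. These terms therefore contribute at most $4^j8^{-j}=2^{-j}$ to $\|\Theta(u_j^n)\|_\psi$. For $T=S_j$, pairing consecutive indices gives $|c_{S_j}|\le\kappa^j$, where $\kappa=\max_t|\sin t\sin2t|<1$. Consequently
\[
\|\Theta(u_j^n)\|_\psi\le\|\Theta(u_{j-1}^n)\|_\psi\prod_{k\in S_j}|\cos\theta_k|+2^{-j}+\kappa^j.
\]
Iterate this inequality and use $\prod_{l\ge1}\cos(2^{-l}t)=(\sin t)/t$. For $n\ne0$ we obtain
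\[
\|\Theta(u^n)\|_\psi\le\frac{2^{\max S_J}}{\pi|n|}+\sum_{j>J}(2^{-j}+\kappa^j).
\]
Letting $|n|\to\infty$ and then $J\to\infty$ shows that $\E_B(x_iu^nx_{i'})\to0$ strongly for all $i,i'$. Lemma \ref{approx} now gives \eqref{ahp}.
\end{proof}

\begin{Corollary}\label{masa}
Let $A$ be a masa in a separable {\rm II}$_1$ factor $M$, and let $N=\mathcal N_M(A)''$. Then $A$ has a Haar unitary generator $u$ such that
\[
\lim_{|n|\to\infty}\|\E_A(xu^ny)-\E_A(\E_N(x)u^n\E_N(y))\|_2=0,\qquad x,y\in M.
\]
In particular, $A$ is singular if and only if it has the AHP.
\end{Corollary}
\begin{proof}
The triple has the relative WAHP by \cite{Ch}, so Theorems \ref{nets}, \ref{main} and \ref{haar} apply. If $A$ is singular then $N=A$. Conversely, the AHP implies singularity by \cite{SS}.
\end{proof}

\section{Examples}

In this section $N=B$. We first show that the passage to the core cannot be avoided for any type III factor.

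\begin{Theorem}\label{typeIII}
For every separable type {\rm III} factor $B$, there is a separable irreducible inclusion $B\subseteq M$ with expectation which has the WAHP, but for which no sequence of unitaries satisfies \eqref{wahp}.
\end{Theorem}
\begin{proof}
Let $\theta$ be the dual action on $c(B)$, and let $L^\infty(\Omega)$ be the center of $c(B)$. The flow of weights on $\Omega$ is ergodic. Since $B$ is of type III, it is not the translation flow on $\mathbb R$, and so it is recurrent. Also $B'\cap c(B)=L^\infty(\Omega)$ by the Connes--Takesaki relative commutant theorem. For these facts see \cite[Chapter XII]{Ta}.

Let $\beta$ be a mixing trace preserving flow on a separable diffuse abelian algebra $(C,\tau)$. Form the tracial free product $D=C*\mathbb C^2$, where $\mathbb C^2$ is generated by a trace zero symmetry $s$, and extend $\beta$ to $D$ by fixing $s$. Put
\[
M=(c(B)\tensor C)^{\theta\otimes\beta},\qquad L=(c(B)\tensor D)^{\theta\otimes\beta}.
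\]
The maps $\mathrm{id}\otimes\tau$ and $\mathrm{id}\otimes\E_C$ restrict to faithful normal expectations $\E_B:M\to B$ and $F:L\to M$. They satisfy \eqref{sxs}, and hence \eqref{encode}.

We claim that $B'\cap L=\mathbb C+\mathbb Cs$. An element $z$ of $B'\cap L$ is a fixed point in $L^\infty(\Omega)\tensor D$. Its component in $\mathcal H=L^2(D)\ominus(\mathbb C+\mathbb Cs)$ is a measurable map $k:\Omega\to\mathcal H$ with $k(t\cdot\omega)=U_tk(\omega)$ almost everywhere, where $U$ is the representation induced by $\beta$. This representation is a direct sum of tensor powers of the mixing representation on $L^2(C)\ominus\mathbb C$, so $U_t\to0$ weakly as $|t|\to\infty$.

Suppose that $k$ has a nonzero essential value $k_0$. Recurrence to the set $\{\omega:\|k(\omega)-k_0\|<\|k_0\|/4\}$ gives arbitrarily large $|t|$ with $\|U_tk_0-k_0\|<\|k_0\|/2$, which is impossible. So $k=0$, and ergodicity proves the claim. Applying $F$ shows that $B'\cap M=\mathbb C$.

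Let $X\subseteq M^\circ$ be finite and let $w=\sum_{x\in X}x^*sx$. By \eqref{sxs}, $F(uwu^*)=F(uwu^*s)=0$ for $u\in\U(B)$. The element of $\mathbb C+\mathbb Cs$ supplied by Theorem \ref{dixmier} is therefore $0$. Averaging \eqref{encode} then gives \eqref{finiteform}, so the WAHP holds.

On the other hand, $\theta\otimes\beta$ scales the trace $\Tr\otimes\tau$. By the structure theorem for trace scaling flows (\cite[\S XII.1]{Ta}; see also \cite[Section 1]{Ma25}), the inclusion $c(B)\subseteq c(M)$ is $c(B)\otimes1\subseteq c(B)\tensor C$. A nonscalar element of $1\otimes C$ commutes with $B$ and is not in $c(B)$. Thus Theorem \ref{main}(iii) fails.
\end{proof}

\begin{Corollary}
A separable factor $B$ is semifinite if and only if the WAHP implies the AHP for every separable inclusion $B\subseteq M$ with expectation.
\end{Corollary}

The next example shows that the last equivalence of Theorem \ref{main} can fail when $B$ has both a finite and an infinite summand, even if $M$ is a II$_\infty$ factor.

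\begin{Example}
Let $C=L(\mathbb F_2)$ with generators $a,b$, and let $A=\{a\}''$. Let $M=C\tensor B(\ell^2)$, with matrix units $e_{ij}$, $i,j\ge0$. Put $f=1\otimes e_{00}$ and
\[
B=fMf\oplus(1-f)(A\tensor B(\ell^2))(1-f),
\]
with the trace preserving expectation. Take $\varphi$ to be the product of the trace on $C$ with a faithful diagonal state. Then $u=b\otimes e_{00}+a\otimes(1-e_{00})$ lies in $B_\varphi$.

For $c,c'\in C$, a check on group elements shows that $\E_A(c'b^nc)\to0$, and that $\E_A(c'a^nc)\to0$ if $\E_A(c)=0$. Working with matrix entries and using Lemma \ref{approx}, we get $\E_B(xu^ny)\to0$ for $x\in M^\circ$ and $y\in M^\circ(1-f)$. By Lemma \ref{nec}(a), the set $M^\circ(1-f)$ contains no nonzero one sided quasi-normalizer. The same holds for $M^\circ f\subseteq(1-f)Mf$, by Lemmas \ref{shift} and \ref{nec}(a). Since $\qN$ is a $B$-bimodule containing $B$, it equals $B$, and the WAHP holds by Theorem \ref{nets}.

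However, $r=1$, and $x=1\otimes e_{10}\notin c(B)$ satisfies $Bx\subseteq\sum_{i=1}^\infty(1\otimes e_{i0})B$. By Theorem \ref{general}, the AHP fails.\hfill$\square$
\end{Example}

\section{Concluding remarks}

The modular group $\sigma^\varphi$ preserves $B$, and hence $\qN$. By Takesaki's theorem, $W^*(\qN)$ is the range of a $\varphi$-preserving expectation. Theorem \ref{nets} thus identifies it, for algebras of any type, as the smallest $N$ for which the relative WAHP holds.

Separability cannot be dropped from the implication (iv)$\Rightarrow$(i) of Theorem \ref{main}, even for masas in II$_1$ factors. For an uncountable set $I$, let $G=\bigoplus_I\mathbb F_2$ and $H=\bigoplus_I\langle a\rangle$. Taking large powers of $a$ in finitely many coordinates shows that $L(H)\subseteq L(G)$ has the WAHP. Any sequence of unitaries $u_n\in L(H)$ involves only countably many coordinates, so it commutes with the copy $b_i$ of $b$ in some other coordinate. Then $\E_{L(H)}(b_i^*u_nb_i)=u_n$ does not tend to $0$.

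Finally, we record where Theorem \ref{bicent} enters. It is used only for (iii)$\Rightarrow$(ii) in Theorem \ref{general}, for the part of Theorem \ref{main} deduced from that argument, and for Theorem \ref{haar} with nonabelian $B$. Theorem \ref{nets}, the semifinite case of Theorem \ref{main}, Corollary \ref{masa} and Section 5 do not depend on it. The preprints \cite{OAI,Zh} are needed only when $B$ has a type III$_1$ summand.

\begin{thebibliography}{99}
\bibitem{Ak} C. A. Akemann, The dual space of an operator algebra, \emph{Trans. Amer. Math. Soc.} 126 (1967).
\bibitem{AHHM} H. Ando, U. Haagerup, C. Houdayer and A. Marrakchi, Structure of bicentralizer algebras and inclusions of type III factors, \emph{Math. Ann.} 376 (2020).
\bibitem{BCCMSW} J. Bannon, J. Cameron, I. Chifan, K. Mukherjee, R. Smith and A. Wiggins, Quasinormalizers in crossed products of von Neumann algebras, arXiv:2308.02735.
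\bibitem{CFM} J. Cameron, J. Fang and K. Mukherjee, Mixing and weakly mixing abelian subalgebras of type II$_1$ factors, arXiv:1612.09569.
\bibitem{Ch} I. Chifan, On the normalizing algebra of a MASA in a II$_1$ factor, arXiv:math/0606225.
\bibitem{FGS} J. Fang, M. Gao and R. R. Smith, The relative weak asymptotic homomorphism property for inclusions of finite von Neumann algebras, arXiv:1005.3049.
\bibitem{HM} C. Houdayer and A. Marrakchi, The classification of flows on II$_1$ factors and Connes' bicentralizer problem, arXiv:2609.11462.
\bibitem{Is} Y. Isono, Weak relative Dixmier property and Popa's intertwining technique for type III subfactors, arXiv:2508.17592.
\bibitem{Jo} P. Jolissaint, On the relative weak asymptotic homomorphism property for triples of group von Neumann algebras, \emph{Proc. Amer. Math. Soc.} 140 (2012), 1393--1396.
\bibitem{Ma21} A. Marrakchi, On the weak relative Dixmier property, \emph{Proc. London Math. Soc.} 122 (2021).
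\bibitem{Ma25} A. Marrakchi, Kadison's problem for type III subfactors and the bicentralizer conjecture, \emph{Invent. Math.} 239 (2025); arXiv:2308.15163.
\bibitem{OAI} OpenAI, Expected amenable subalgebras preserving core commutants, preprint (2026), github.com/openai/math.
\bibitem{Po81} S. Popa, On a problem of R. V. Kadison on maximal abelian $*$-subalgebras in factors, \emph{Invent. Math.} 65 (1981).
\bibitem{Po06} S. Popa, Strong rigidity of II$_1$ factors arising from malleable actions of $w$-rigid groups, I, \emph{Invent. Math.} 165 (2006).
\bibitem{Po18} S. Popa, Coarse decomposition of II$_1$ factors, arXiv:1811.11016.
\bibitem{RSS} G. Robertson, A. M. Sinclair and R. R. Smith, Strong singularity for subalgebras of finite factors, \emph{Internat. J. Math.} 14 (2003).
\bibitem{SS} A. M. Sinclair and R. R. Smith, Strongly singular masas in type II$_1$ factors, arXiv:math/0107075.
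\bibitem{SSWW} A. M. Sinclair, R. R. Smith, S. A. White and A. Wiggins, Strong singularity of singular masas in II$_1$ factors, arXiv:math/0601594.
\bibitem{Ta} M. Takesaki, \emph{Theory of Operator Algebras I, II}, Springer.
\bibitem{Te} M. Terp, \emph{$L^p$ spaces associated with von Neumann algebras}, notes, University of Copenhagen, 1981.
\bibitem{Ue} Y. Ueda, Amalgamated free product over Cartan subalgebra, \emph{Pacific J. Math.} 191 (1999).
\bibitem{Zh} S. Zhou, A Poisson boundary solution to Connes' bicentralizer conjecture and Kadison's problem on MASA, arXiv:2611.24787.
\end{thebibliography}
\end{document}
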